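# Integrability and exact solvability of generalized modified Emden type equations: a complete classification of the polynomial nonlocal transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlocal transformation $U=q\exp\int f(q)\,dt$ connects the harmonic oscillator (HO) or the damped harmonic oscillator (DHO) to a generalized modified Emden type equation (GMEE) for every kernel $f$. The resulting equation is known to be solvable when $f$ is linear or, more generally, a binomial $c+\alpha q^m$. We decide integrability and solvability for polynomial kernels of every degree and for all values of the damping. A Liouvillian first integral exists exactly for the binomials, one infinite family of trinomials, and four isolated kernels. We give the integrals explicitly. One of the isolated cases is an isochronous oscillator. We also prove that the general solution is a classical function of time only for the binomials.

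## 1. Introduction

Few nonlinear oscillators can be integrated exactly, and a useful source of those that can is a nonlocal connection with a linear oscillator. Chandrasekar et al. [1] considered

$$\ddot U+2\zeta\dot U+\omega^2U=0,\qquad U=q\exp\int f(q)\,dt. \tag{1}$$

With $F=f+\zeta$ and $\beta^2=\zeta^2-\omega^2$, this gives the GMEE-type equation

$$\ddot q+(2F+qF')\,\dot q+(F^2-\beta^2)\,q=0. \tag{2}$$

The HO corresponds to $\zeta=0$.

Mustafa [2] solved (2) for $f=\alpha q\pm\zeta$ and studied how the transformation determines the forces. The binomials $F=c+\alpha q^m$ are solved in [1] through a Bernoulli equation. It is remarked there that only special kernels can be integrated, but these are not determined.

The general theory of polynomial Liénard equations $\ddot q+a(q)\dot q+g(q)=0$ does not answer the question either. Demina [3] classified the Liouvillian integrable ones apart from the resonant systems with $\deg g=2\deg a+1$, which she left open. Every equation (2) with nonconstant polynomial $F$ is resonant in that sense. Llibre and Valls [4] studied the Liouvillian integrability of a Liénard class that contains the subcase $F(0)=0$, $\beta\ne0$ of (2).

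Here $F$ is any complex polynomial of degree $m\ge1$, and $\beta\in\mathbb C$. Rescaling $q$ and $t$ replaces $(F(q),\beta^2)$ by $(\mu F(\lambda q),\mu^2\beta^2)$, with $\lambda,\mu\in\mathbb C^*$. We call such pairs equivalent. A first integral $H(q,\dot q)$ is *Liouvillian* if it is built from rational functions by algebraic operations, exponentials and quadratures.

**Theorem 1.** Equation (2) has a Liouvillian first integral if and only if $F=c+\alpha q^m$, or $(F,\beta^2)$ is equivalent to one of the following.

| Case | $F$ | $\beta$ |
|---|---|---|
| I$_s$, $s=1,2,\dots$ | $(2s+1)q^{2s}+(4s+3)q^s+s+2$ | $s$ |
| II | $q^2+7q+1$ | $9$ |
| III | $q^2+14q+9$ | $24$ |
| IV | $q^3+7q$ | $6i$ |
| V | $q^3+13q^2+39q+3$ | $24$ |

A first integral gives the motion implicitly. To discuss explicit formulas, we call $q(t)$ *classical* if it lies in an iterated strongly normal extension of $\mathbb C(t)$. This allows any finite succession of algebraic operations, quadratures, solutions of linear differential equations, and substitutions into elliptic or abelian functions.

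**Theorem 2.** If $F=c+\alpha q^m$, every solution of (2) is classical. For any other polynomial $F$, all classical solutions lie on at most three irreducible algebraic curves in the phase plane: the curves $\dot q+qF=\pm\beta q$ and at most one more.

In section 2 we integrate the equations listed in Theorem 1. In section 3 we show that the list is complete. Section 4 proves Theorem 2, and section 5 gives the consequences for real oscillators.

## 2. Linearization into DHO and the integrable kernels

Put $p=\dot q+qF$ and $u=p/q=\dot U/U+\zeta$. Equation (2) becomes

$$\dot q=p-qF,\qquad \dot p=\beta^2q-pF, \tag{3}$$

or equivalently

$$\dot q=q(u-F),\qquad \dot u=\beta^2-u^2. \tag{4}$$

Let $X$ be the vector field (3), and write $\theta=q\,d/dq$. A nonconstant polynomial $G(q,p)$ is a *Darboux polynomial* if $XG=-K_GG$ for some polynomial $K_G$. The lines $L_\pm=p\mp\beta q$ are examples, with $K_{L_\pm}=F\pm\beta$. The function

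$$T=\frac1{2\beta}\log\frac{L_-}{L_+}\quad(\beta\neq0),\qquad T=\frac qp\quad(\beta=0)$$

satisfies $XT=1$.

An integrating factor is a nonzero solution of $XR=(2F+\theta F)R$. By the theorems of Singer and Christopher [5, 6], a Liouvillian first integral exists if and only if there is an integrating factor with $dR/R$ rational. Every such factor has the form

$$R=e^{S}\prod_iG_i^{d_i}, \tag{5}$$

where $S$ is rational, $d_i\in\mathbb C$, and the $G_i$ are distinct irreducible Darboux polynomials. The condition on (5) is

$$XS=2F+\theta F+\sum_i d_iK_{G_i}. \tag{6}$$

### 2.1 Binomial kernels

For $F=c+\alpha q^m$, an integrating factor is $(L_+L_-)^{-(m+2)/2}e^{-mcT}$. The solution with initial data $(q_0,p_0)$ is, as in [1],

$$q=V\Big[1+m\alpha\int_0^tV^m\,dt'\Big]^{-1/m},\qquad V=e^{-ct}\Big[q_0\cosh\beta t+p_0\frac{\sinh\beta t}{\beta}\Big], \tag{7}$$

with $\sinh(\beta t)/\beta$ read as $t$ when $\beta=0$. This proves the binomial part of both theorems.

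### 2.2 Exceptional kernels

In cases I–V we take $R=L_+^{d_+}L_-^{d_-}G^{d}$, where

$$\begin{aligned}
G_{\rm I}&=p-sq\,(2q^{2s}+4q^s+1),\\
G_{\rm II}&=p-\tfrac13(2q^3+12q^2-3q+16),\\
G_{\rm III}&=p^2-\big(\tfrac23q^3+8q^2-18q+36\big)p-11q^4-132q^3+126q^2-324q+405,\\
G_{\rm IV}&=p-\tfrac34(q^4+6q^2-3),\\
G_{\rm V}&=p-\tfrac34(q^4+12q^3+30q^2-4q+9).
\end{aligned}$$

Direct differentiation gives $XG=-K_GG$, with $K_G$ as follows.

| Case | $K_G$ | $d_+$ | $d_-$ | $d$ |
|---|---|---|---|---|
| I$_s$ | $(2s+1)^2q^{2s}+(2s+1)(2s+3)q^s+2s+2$ | $-\frac1{4s+2}$ | $-\frac s{2s+1}$ | $-\frac{4s+3}{4s+2}$ |
| II | $3q^2+15q$ | $-\frac13$ | $-\frac16$ | $-\frac76$ |
| III | $4q^2+44q$ | $-\frac16$ | $\frac56$ | $-\frac76$ |
| IV | $4q^3+16q$ | $-\frac16$ | $-\frac16$ | $-\frac76$ |
| V | $4q^3+40q^2+84q$ | $-\frac5{12}$ | $-\frac14$ | $-\frac{13}{12}$ |

Each row satisfies $2F+\theta F+d_+(F+\beta)+d_-(F-\beta)+dK_G=0$, which is (6) with $S=0$. Hence the form

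$$R(\dot q\,dp-\dot p\,dq)=R\,[\dot q\,dL_++(F+\beta)L_+\,dq]$$

is closed. Since $d_+>-1$, its $dq$ coefficient on the right vanishes on $L_+=0$, and we may integrate from that line. This gives the first integral

$$H(q,p)=\int_{\beta q}^{p}(w-qF)\,(w-\beta q)^{d_+}(w+\beta q)^{d_-}\,G(q,w)^{d}\,dw. \tag{8}$$

The conditions of Theorem 1 are therefore sufficient.

## 3. Non-integrability of all other kernels

In this section and the next, $F$ is not a binomial. After rescaling,

$$F=q^m+aq^{m-s}+\text{lower terms},\qquad a\ne0,\quad 1\le s\le m-1. \tag{9}$$

### 3.1 Structure of an integrating factor

We factor Darboux polynomials at $q=\infty$, following Demina's method of Puiseux series [3]. A branch $p=qu(q)$ of an invariant curve satisfies

$$(F-u)\,\theta u=u^2-\beta^2. \tag{10}$$

Consider solutions of (10) in descending rational powers of $q$. A bounded solution has $\theta u=O(q^{-m})$, so

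$$u=u_0+\chi,\qquad \chi=O(q^{-m}),\qquad F\theta\chi=\text{const}+O(q^{-m}). \tag{11}$$

For an unbounded solution, the leading terms balance only if $u\sim\frac m{m+1}q^m$. A further term $cq^j$, with $j<m$, first enters (10) as $c\,\frac{j-m^2-2m}{m+1}q^{m+j}$, and this numerical factor is nonzero. So there is exactly one unbounded solution, the Laurent series

$$u_*=\frac m{m+1}q^m+\frac{am^2}{m^2+m+s}q^{m-s}+\cdots. \tag{12}$$

Let $G=g(q)p^N+\cdots$ be an irreducible Darboux polynomial. Since $XG=g'p^{N+1}+\cdots$, the polynomial $g$ divides $g'$ and is constant. We may thus write $G=\prod_{j=1}^N(p-qu_j)$, with distinct solutions $u_j$ of (10). Differentiating each factor gives

$$K_G=\sum_{j=1}^N(F+u_j+\theta u_j). \tag{13}$$

In particular, the right side of (6) is a polynomial in $q$ alone, of degree at most $m$.

**Lemma 1.** If $S$ is rational and $XS$ is a polynomial in $q$ of degree at most $m$, then $XS$ is constant. If $XS=0$, then $S$ is constant.

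*Proof.* Use the coordinates $q$ and $v=u/F$, and put $\Lambda=(m+1)v-m$. Then

$$F^{-1}X=(v-1)\,q\partial_q-\big[v\Lambda-sa\,q^{-s}v(v-1)+O(q^{-s-1})\big]\partial_v.$$

For $0<j<m$, let $D_jZ=v\Lambda Z'+j(v-1)Z$. Comparing leading terms shows that, on rational functions of $v$, the operator $D_j$

- preserves the order of a pole at $v=0$ or at $\Lambda=0$;
- raises the order of any other finite pole by one;
- raises a nonnegative degree at infinity by one.

Expand $S=\sum_{j\le n}q^jS_j(v)$, with $S_j$ rational and $S_n\ne0$. By hypothesis, $F^{-1}XS$ is bounded and independent of $v$.

Suppose $n>0$. Then $S_n'/S_n=n(v-1)/(v\Lambda)$. Its residue at $\Lambda=0$ is $-n/(m(m+1))$ and must be an integer, so $n>s$. At order $q^{n-s}$, the function $Z=S_{n-s}/S_n$ therefore satisfies

$$D_sZ=san\,(v-1)^2/\Lambda.$$

The three properties force $Z=A+B/\Lambda$. Setting $v=1$ gives $B=0$. The left side then has no pole, a contradiction.

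Hence $n\le0$. At order $q^0$, the function $v\Lambda S_0'$ is constant. Since $1/(v\Lambda)$ has nonzero residues, $S_0$ is constant. If the next nonzero term were $q^{-j}S_{-j}$ with $j<m$, then $D_jS_{-j}$ would be constant, which the three properties exclude. Thus $F^{-1}XS=O(q^{-m})$, and $XS$ is constant.

Finally, if $XS=0$ and $S\neq S_0$, then $1/(S-S_0)$ is a rational first integral with $n>0$. This has been excluded. ∎

**Lemma 2.** In any integrating factor (5), one factor $G$ contains the branch $u_*$. Its exponent is

$$d=-1-\epsilon,\qquad \epsilon=\frac{s}{m(m+1)},$$

which is not an integer. Moreover, there are a polynomial $P$ and a constant $C$ such that

$$u_*=P/q+\delta,\qquad \delta=O(q^{-m}),\qquad F\theta\delta=\text{const}+O(q^{-m}), \tag{14}$$

$$(1+\epsilon)P'=\theta F+m\epsilon F+C, \tag{15}$$

$$K_G=NF+P'+\text{const},\qquad N=\deg_pG. \tag{16}$$

*Proof.* Let $d$ be the exponent of the factor containing $u_*$, with $d=0$ if there is none. By (6), (13) and Lemma 1,

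$$(1+\theta)(d\,u_*+\chi)+\theta F+AF+C=0,$$

where $A$ and $C$ are constants and $\chi$ is a linear combination of the remainders in (11).

If $d=0$, the coefficients of $q^m$ and $q^{m-s}$ give both $A=-m$ and $A=s-m$. So $d\ne0$. With $\delta=-\chi/d$, the derivative of $P=q(u_*-\delta)$ is a polynomial, which proves (14).

Write $d=-1-\epsilon$. By (12), the same two coefficients give $A=m\epsilon$ and

$$(1+\epsilon)\frac{(m-s+1)m^2}{m^2+m+s}=m-s+m\epsilon.$$

This yields the stated value of $\epsilon$, and (15) follows. By (13), the two sides of (16) differ by $O(q^{-m})$. Both are polynomials, so they are equal. ∎

For the rest of this section we assume that (2) has a Liouvillian first integral.

### 3.2 Restriction on the degrees

**Lemma 3.** Either $m=2s$ and $F$ is a polynomial in $q^s$, or $(m,s)$ is $(3,1)$ or $(3,2)$.

*Proof.* We take $u=u_*$ as the independent variable, which makes (15) linear to the accuracy needed. Put $\partial=u\,d/du$ and $z=\partial q/q$. Equation (10) gives $F=u(1+z)+O(u^{-1})$, and (14) gives $P'=u+u/z+O(u^{-1})$. Substitution in (15) yields

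$$\partial z=\epsilon(1+z)(1-mz)-Cz/u+O(u^{-2}).$$

Therefore $\psi=q^{m\epsilon}$ satisfies

$$(\partial-\epsilon)(\partial+m\epsilon)\psi=-Cu^{-1}\partial\psi+O(u^{\epsilon-2}).$$

Write $x=u^{-1/m}$ and $\psi=u^\epsilon\sum_{k\ge0}\psi_kx^k$. For $k<2m$, the last equation makes $k(k-s)\psi_k$ a multiple of $\psi_{k-m}$. In this range only $k=0,s,m,m+s$ can occur, so

$$q=c\,x^{-1}\big[1+bx^s+x^m(\gamma_0+\gamma_1bx^s)+O(x^{2m})\big]^{(m+1)/s}. \tag{17}$$

Here $b\neq0$, because the second term of (12) is nonzero.

Let $2\le j\le m-1$. By (14), $u_*$ has no term in $q^{-j}$. So $u\,d(q^j)$ has zero residue, and hence so does $q^jdu$. With $r=j(m+1)/s$, this says that the coefficient of $x^{m+j}$ vanishes in

$$(1+bx^s)^r+rx^m(\gamma_0+\gamma_1bx^s)(1+bx^s)^{r-1}. \tag{18}$$

*Suppose $s$ does not divide $m$.* Unless $(m,s)=(3,2)$, we can choose $j$ with $s\mid m+j$. Indeed, the allowed $j$ cover all classes modulo $s$ when $s\le m-2$, and $j=m-2$ works when $s=m-1$ and $m\ge4$. Put $k=(m+j)/s$. Only the first term of (18) contributes, and its coefficient $\binom rk b^k$ is nonzero because $r\ge k$. This is a contradiction.

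*Suppose $m=ns$.* Take $j=is$, so that $r=(m+1)i$. The condition becomes

$$\rho_i=-\frac{m\gamma_0+\gamma_1}{b^{n}},\qquad 
\rho_i:=\frac1i\binom r{n+i}\Big/\binom ri=m\,\frac{\prod_{k=1}^{n-1}(mi-k)}{\prod_{k=1}^n(i+k)}.$$

For $1\le i\le n-1$, Bernoulli's inequality gives

$$\frac{\rho_{i+1}}{\rho_i}>\frac{i+1}{i+n+1}\Big(1+\frac1i\Big)^{n-1}\ge\frac{(i+1)(i+n-1)}{i(i+n+1)}\ge1.$$

So at most one $i$ can satisfy $2\le is\le m-1$. This means $n=2$ if $s\ge2$, and $m\le3$ if $s=1$.

Finally, when $m=2s$, inversion of (17) shows that the only positive powers in $u_*$ are $q^{2s}$ and $q^s$. By (15), the same is true of $F$. ∎

### 3.3 Two further conditions

Put $W=P/q$ and $h=F-W$. Substitution of (14) in (10) gives

$$h\,\theta\delta-(2W+\theta W)\,\delta=W^2-h\,\theta W-\beta^2+O(q^{-2m}). \tag{19}$$

The left side is bounded, so all positive powers on the right must cancel.

The second condition is arithmetic. It comes from evaluating $K_G$ at the equilibria, in the spirit of [7].

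**Lemma 4.** Let $(m,s)$ be $(2,1)$, $(3,2)$ or $(4,2)$, so that $M=1/\epsilon$ is $6$, $6$ or $10$. For either sign of $\beta$, the roots $q_i$ of $F-\beta$ are simple and nonzero. There are integers $k_i\ge0$ such that, with $n_i=(M+1)k_i-M$,

$$n_i\,q_iF'(q_i)\ \text{ is independent of } i. \tag{20}$$

*Proof.* The polynomial $g(q)=G(q,\beta q)$ is nonzero, since $G$ is irreducible and differs from $L_+$. On $L_+=0$ we have $\dot q=-q(F-\beta)$, so $K_G=(F-\beta)\theta g/g$. Equations (15) and (16) then give

$$(1+\epsilon)\frac{g'}g-\frac{F'}{F-\beta}=\frac Aq+\frac B{q(F-\beta)}$$

for some constants $A$ and $B$.

By (9), $F-\beta$ has a nonzero root. Let $\nu$ be its multiplicity and $k$ the order of $g$ there. The left side has residue $((M+1)k-M\nu)/M$, which is nonzero because $1\le\nu\le4<M+1$. Hence $B\ne0$.

The left side has only simple poles, so $q(F-\beta)$ has only simple roots. Comparing residues gives $n_iq_iF'(q_i)=MB$. ∎

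Conditions (14), (15), (19) and (20) keep their form under rescaling. We may therefore give the two highest nonzero coefficients of $F$ any convenient nonzero values.

### 3.4 Cubic kernels

**The case $(m,s)=(3,1)$.** Normalize $F=4q^3+52q^2+\cdots$. By (12),

$$W=3q^3+36q^2+w_1q+w_0+r/q,\qquad h=q^3+16q^2+h_1q+h_0-r/q.$$

The $q^4$ coefficient of (19) gives $9h_1=5w_1+144$. The $q$ coefficient of (15) gives $11w_1=15h_1$. Hence $w_1=90$ and $h_1=66$.

The $q^3$, $q^2$ and $q$ coefficients of (19) now read

$$6w_0-9h_0+288=0,\qquad 72(w_0-h_0)+16r+2160=0,\qquad 180w_0-90h_0+160r=0.$$

Their unique solution is $(w_0,h_0,r)=(-12,24,27)$. For these values, $W^2-h\theta W=96^2$.

Write $\delta=\delta_3q^{-3}+\delta_4q^{-4}+\cdots$. Orders $q^0$ and $q^{-1}$ of (19), and the last condition in (14), give

$$18\delta_3=\beta^2-96^2,\qquad 19\delta_4+192\delta_3=0,\qquad 4\delta_4+39\delta_3=0.$$

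So $\delta_3=0$ and $\beta^2=96^2$. Dividing $F$ and $\beta$ by $4$ gives case V.

**The case $(m,s)=(3,2)$.** Normalize $F=4q^3+14q+c$. Then $W=3q^3+9q+w_0+r/q$ and $h=q^3+5q+h_0-r/q$. The $q^3$ and $q$ coefficients of (19) give $6w_0=9h_0=18w_0$, so $c=0$.

Rescale to $F=q^3-7q$. By Lemma 4, $\beta\ne0$ and the three numbers $\tau_i=q_iF'(q_i)=14q_i+3\beta$ are distinct. Their sum is $9\beta$. The residue theorem for $1/(q(F-\beta))$ gives $\sum1/\tau_i=1/\beta$. Thus (20) implies

$$\Big(\sum n_i\Big)\Big(\sum\frac1{n_i}\Big)=9,$$

where the $n_i$ are distinct members of $\{-6,1,8,15,\dots\}$.

Distinct positive numbers would give a product greater than $9$. So we may take $n_1=-6$ and $0<n_2<n_3$. The first factor is then positive, which forces $1/n_2+1/n_3>1/6$ and $n_2\in\{1,8\}$. For $n_2=8$ the product is less than $2$. For $n_2=1$ we get $5n_3^2-73n_3-30=0$, so $n_3=15$.

It follows that $\tau_2=\beta\sum n_i=10\beta$, and hence $q_2=\beta/2$. The equation $F(q_2)=\beta$ gives $\beta^2=36$. Rescaling with $\lambda=\mu=i$ produces case IV.

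### 3.5 Kernels with $m=2s$

Put $Q=q^s$ and normalize $F=(2s+1)Q^2+(4s+3)Q+c$. By uniqueness, $u_*$ is a series in $Q$. Thus

$$W=2sQ^2+4sQ+w_0+r/Q,\qquad h=Q^2+3Q+h_0-r/Q,\qquad \delta=\delta_2Q^{-2}+\delta_3Q^{-3}+\cdots,$$

with $r=0$ unless $s=1$. The last condition in (14) gives

$$3(2s+1)\delta_3+2(4s+3)\delta_2=0. \tag{21}$$

For $s=1,2$ we also have Lemma 4, with $M=4s+2$. Set $y=(2s+1)Q$ and $\xi_\pm=(2s+1)(c\mp\beta)$. Then

$$(2s+1)(F\mp\beta)=y^2+(M+1)y+\xi_\pm.$$

For either sign, (20) says that the two roots satisfy $n_1y_1=-n_2y_2$. Their sum is $-(M+1)$, so $k_1\ne k_2$ and

$$y_1=-\frac{n_2}{k_2-k_1},\qquad y_2=\frac{n_1}{k_2-k_1}.$$

Consequently each of $\xi=\xi_\pm$ has the following properties.

**(a)** $\xi$ is rational, and $(M+1)^2-4\xi$ is a rational square.

**(b)** If $\xi>0$, then one of the $k_i$ is zero, and $\xi=V_l:=M\big((M+1)l-M\big)/l^2$ for some integer $l\ge1$.

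The sequence $V_l$ decreases for $l\ge2$.

**The case $s\ge2$.** The $Q^2$ and $Q$ coefficients of (19) give $sh_0=s+w_0=2w_0$. So $w_0=s$, $h_0=2$ and $c=s+2$. The next two orders give

$$s(4s+6)\delta_2=\beta^2-s^2,\qquad (4s+7)\delta_3+(4s+14)\delta_2=0.$$

The second equation and (21) form a homogeneous linear system with determinant $8s(s-2)$. For $s\ge3$ we obtain $\delta_2=0$ and $\beta^2=s^2$, which is case I$_s$.

For $s=2$ we have $\xi_++\xi_-=40$. The larger of the two is at least $20$, so by (b) it is $30$, $230/9$ or $85/4$. The smaller is then $10$, $130/9$ or $75/4$, for which $121-4\xi$ equals $81$, $569/9$ or $46$. Only the first satisfies (a). Hence $\beta^2=4$, which is case I$_2$.

**The case $s=1$.** Orders $q^2$, $q$, $q^0$ and $q^{-1}$ of (19) give

$$h_0=w_0+1,\qquad 9r=4(1-w_0),$$

$$\beta^2=w_0^2+15r+10\delta_2,\qquad 11\delta_3+18\delta_2=-r(3w_0+1).$$

Together with (21) and $c=2w_0+1$, these yield $\beta^2=4c^2-\frac{49}3c+14$. Equivalently,

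$$3\xi_+^2+10\xi_+\xi_-+3\xi_-^2-98(\xi_++\xi_-)+504=0. \tag{22}$$

In the region $\xi_\pm\le18/5$, the left side decreases in each variable and is positive at the corner. So the larger value $Y$ of $\xi_\pm$ exceeds $18/5$. Since $V_{11}<18/5$, property (b) gives $Y=V_l$ with $l\le10$. The other value is

$$\tfrac13\big(49-5Y\pm\sqrt\Delta\big),\qquad \Delta=16Y^2-196Y+889.$$

For $l=5,7,8,9,10$, the values of $\Delta$ are

$$\frac{187441}{25^2},\quad\frac{721681}{49^2},\quad\frac{5149}{4^2},\quad\frac{28081}{9^2},\quad\frac{232681}{25^2}.$$

The numerators lie strictly between $k^2$ and $(k+1)^2$ for $k=432,849,71,167,482$, respectively. These $l$ are excluded by (a). The remaining possibilities are:

| $l$ | $Y$ | other solutions of (22) |
|---|---|---|
| $1,\ 6$ | $6$ | $12,\ \ 2/3$ |
| $2$ | $12$ | $6,\ \ -40/3$ |
| $3$ | $10$ | $-8,\ \ 22/3$ |
| $4$ | $33/4$ | $-15/4,\ \ 107/12$ |

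For the last entry of each row, $49-4\xi$ has denominator $3$ and is not a square. This leaves the pairs $\{6,12\}$, $\{-8,10\}$ and $\{-15/4,33/4\}$. They are equivalent to cases I$_1$, II and III, respectively. Theorem 1 is proved. ∎

## 4. Exact solvability in time

We now prove Theorem 2 for a kernel of the form (9), without assuming integrability.

*There are at most three irreducible invariant curves.* Suppose an irreducible Darboux polynomial $G$, other than $L_\pm$, has only bounded branches. By (11) and (13), $K_G=NF+c$ for a constant $c$. Then

$$\log G-N\log L_++(c-N\beta)T$$

is a nonconstant first integral with a rational differential. It provides a rational integrating factor, whose exponents are all integers. This contradicts Lemma 2. So every irreducible Darboux polynomial other than $L_\pm$ contains $u_*$, and there is at most one of them.

The equilibria lie on $L_+L_-=0$, and an irreducible algebraic curve containing a nonconstant solution is invariant. It remains to exclude a classical solution for which $q$ and $u$ are algebraically independent.

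*Reduction to a linear equation.* Suppose such a solution exists. By (4), $k=\mathbb C(u)$ is a differential field, and $q$ is a transcendental solution over $k$ of

$$\dot q=\Pi,\qquad \Pi=q\,(u-F(q)).$$

Adjoining $u$ to each field in the tower that defines $q$ gives an iterated strongly normal extension of $k$.

We use a theorem of Kumbhakar, Roy and Srinivasan [8, Theorem 1.1(i)]. It states that if a first-order equation over $k$ has a transcendental solution $q$ in such an extension, then for some finite extension $\tilde k$ of $k$, the field $\tilde k(q,\dot q)$ contains an element $z$, transcendental over $k$, that satisfies a Riccati or a Weierstrass equation over $\tilde k$.

Here $\tilde k(q,\dot q)=\tilde k(q)$ has no subfield of genus one, by Lüroth's theorem. So $z$ satisfies a Riccati equation. We regard $z$ as a rational function of $q$ over the algebraic closure $\bar k$, and use $\Pi|_{q=0}=0$.

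- If $z$ has a pole at $q=0$, comparison of pole orders shows that the Riccati equation has no quadratic term.
- Otherwise $z_0=z|_{q=0}$ solves the same equation, and we replace $z$ by $1/(z-z_0)$.

In both cases $Xz=a_1z+a_0$ with $a_0,a_1\in\bar k$. Differentiating in $q$ at fixed $u$ shows that $Y=z_q\neq0$ satisfies

$$XY/Y+\Pi_q\in\bar k. \tag{23}$$

*Descent to $k$.* The function $\eta=Y_q/Y$ satisfies $X\eta+\Pi_q\eta+\Pi_{qq}=0$. If $\eta$ is fixed by $\mathrm{Gal}(\bar k/k)$, then so is the divisor of zeros and poles of $Y$.

If it is not fixed, replace $Y$ by a nonzero difference $\eta-\eta^\sigma$. This satisfies $XY/Y+\Pi_q=0$, as do all its conjugates. By Lemma 1, the only constants of $X$ in $k(q)$, and hence in its algebraic extension $\bar k(q)$, are complex numbers. So the conjugates of $Y$ are proportional, and its divisor is again fixed.

In either case, dividing $Y$ by its leading coefficient gives a solution of (23) in $k(q)=\mathbb C(q,p)$. For this solution, $XY/Y+\Pi_q=\varphi(u)$ with $\varphi$ rational. Since $\Pi_q=u-F-\theta F$, the function

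$$R=\frac Yq\,\exp\int\frac{2u-\varphi(u)}{\beta^2-u^2}\,du$$

satisfies $XR=(2F+\theta F)R$, and $dR/R$ is rational.

The exponential depends only on $p/q$. So non-integer exponents in the representation (5) of $R$ can occur only on lines through the origin. No such line contains the branch $u_*$, which contradicts Lemma 2. Theorem 2 is proved. ∎

## 5. Concluding remarks

Every polynomial kernel linearizes (2), but only the binomials lead to a classical general solution. Cases I–V have the first integral (8), yet their classical solutions are confined to three curves. All three can carry such solutions. In case I$_s$, for example, the curve $G=0$ carries

$$q^s=-1\pm(1+e^{-2st})^{-1/2}.$$

For real oscillators, the answer depends on the damping regime of (1). In every exceptional case except IV, both $F(0)$ and $\beta$ are real and nonzero. A real equivalent equation then has $\mu$ real and $\beta^2>0$, so it is over-damped. At critical damping only the binomials are Liouvillian integrable. For the HO and the under-damped DHO, the only further integrable kernels are

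$$f=-\zeta+\lambda_1q+\lambda_3q^3,\qquad 343\,\lambda_3(\omega^2-\zeta^2)=36\,\lambda_1^3\neq0.$$

They rescale to case IV, which is

$$\ddot q+(5q^3+21q)\,\dot q+q(q^2+1)(q^2+4)(q^2+9)=0. \tag{24}$$

This also classifies a family of isochronous oscillators. Sabatini [9] proved that, for odd analytic $a$ and $g$ with $g'(0)>0$, the origin of $\ddot q+a(q)\dot q+g(q)=0$ is an isochronous centre exactly when

$$g=g'(0)\,q+qF^2,\qquad F=q^{-2}\int_0^qx\,a(x)\,dx.$$

These are the equations (2) with $F$ odd and $\beta^2<0$. Among polynomial Liénard equations with odd $a$ and $g$ and such a centre, the Liouvillian integrable ones are therefore exactly those with $F=\alpha q^{2k+1}$ and the rescalings of (24). The oscillations of (24) near the origin all have period $\pi/3$.

Individual entries of our list may be known integrable Abel equations in other variables, and we have not compared case IV with the detailed statements of [4]. The new results are the completeness of the list, for all degrees and all damping regimes, and Theorem 2. Non-polynomial kernels and the more general transformations $U=q^n\exp\int f\,dt$ of [1] are not covered.
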